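\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the classification of singular foliations\\
tangent to a hypersurface: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francis proved that a transverse order $k$ foliation is determined near
its singular leaf $L$ by a homomorphism from $\pi_1(L)$ to the group of
$(k-1)$-jets of diffeomorphisms of the line, and that every homomorphism
occurs. We give a short, elementary proof. Averaging a cocycle of jets
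against a partition of unity produces an explicit model foliation. The
same average, applied to local defining functions, is an isomorphism near
$L$ from any foliation with that cocycle to the model. No compactness or
orientability is assumed.
\end{abstract}

\section{Introduction}

A singular foliation, as understood by Androulidakis and Skandalis
\cite{AS}, is a module of vector fields, and it may contain more
information than its partition into leaves. Francis \cite{Fr} determined
this extra information for \emph{transverse order $k$ foliations}. Such a
foliation has one singular leaf, a hypersurface $L$, and near each point
of $L$ there are coordinates in which it is generated by
\begin{equation}\label{gens}
\tfrac{\partial}{\partial x_1},\ \ldots,\ \tfrac{\partial}{\partial x_\ell},
\ y^k\tfrac{\partial}{\partial y}.
\end{equation}
The integer $k\geq 2$ is fixed throughout.

To see what kind of information is involved, follow \cite{Fr} and consider
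the cylinder $\R/\mathbb{Z}\times\R$. For each $\lambda\in\R$, the fields
$\frac{\partial}{\partial x}+\lambda y\frac{\partial}{\partial y}$ and
$y^2\frac{\partial}{\partial y}$ generate a foliation whose leaves are the
circle $y=0$ and the two half-cylinders. It takes the form \eqref{gens},
with $k=2$, if $e^{-\lambda x}y$ is used as the last coordinate. After one
trip around the circle, this coordinate returns multiplied by
$e^{-\lambda}$.

In general, the last coordinate can be continued along paths in $L$ modulo
terms of order $k$. After a loop, it returns composed with an element of
$J=J^{k-1}$, the group of $(k-1)$-jets of diffeomorphisms of $(\R,0)$.
Write $[\pi_1(L),J]$ for the set of homomorphisms $\pi_1(L)\to J$ up to
conjugation in $J$. Our purpose is to reprove the classification theorem of
\cite{Fr} (Definition~7.6 and Theorems~11.2 and~12.1 there).

\begin{thm*}[Proposition~\ref{natural}, Theorems~\ref{complete} and~\ref{range}]
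Each transverse order $k$ foliation $(M,\F)$ with singular leaf $L$ has a
holonomy invariant $h(\F)\in[\pi_1(L),J]$, with the following properties.
\begin{enumerate}
\item Let $(M,\F)$ and $(M',\F')$ have singular leaves $L$ and $L'$. A
diffeomorphism $L\to L'$ extends to a foliation-preserving diffeomorphism
between neighbourhoods of $L$ and $L'$ if and only if it carries $h(\F)$
to $h(\F')$.
\item For any connected manifold $L$, each element of $[\pi_1(L),J]$ is the
invariant of a transverse order $k$ foliation of a line bundle over $L$,
with the zero section as singular leaf.
\end{enumerate}
\end{thm*}

Here is the idea. The local transverse coordinates $p_i$ of a foliation
satisfy $p_i\equiv g_{ij}(p_j)$ modulo terms of order $k$, where the
$g_{ij}$ are polynomials with locally constant coefficients. One would like
to rebuild the foliation by gluing product charts with the $g_{ij}$. This
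cannot be done directly, since they obey the cocycle identity only after
truncation. Their linear coefficients $a_{ij}$, however, do define a line
bundle $E$, with fiber coordinates $t_i$. Take a partition of unity
$(\rho_j)$ on $L$ and put
\[
u_i=\sum_j\rho_j\,a_{ij}\,g_{ji},
\qquad\qquad
t_i\circ\Phi=\sum_j\rho_j\,a_{ij}\,p_j .
\]
Composition is linear in its outer factor, and so
$u_i\circ g_{ij}=a_{ij}u_j$. It follows that the functions
$q_i=u_i^{-1}(t_i)$ on $E$ are related by the $g_{ij}$, which proves
existence. The second sum is congruent to $u_i(p_i)$, so the map $\Phi$
into $E$ satisfies $q_i\circ\Phi\equiv p_i$, which proves uniqueness.

\vspace{\baselineskip}\noindent\textbf{Relation to other work.}
The proof in \cite[Sections~10--12]{Fr} first establishes a bijection,
natural under fiberwise diffeomorphisms, between foliations of a line
bundle and flat connections on a principal bundle of fiberwise jets. For
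completeness of the invariant, that bundle is compared with the holonomy
bundle, and isomorphisms of jet bundles are lifted to diffeomorphisms. For
its range, every principal bundle for the Lie group $J$ is shown to be a
jet bundle, using either classifying spaces or the existence of sections of
bundles with contractible fiber. Bischoff, del Pino and Witte
\cite{BPW23,BPW25} found the classification independently, in any
codimension. They also pass through flat connections on bundles of jets of
frames, described as splittings of higher-order Atiyah algebroids. Fischer
and Laurent-Gengoux \cite{FL} classify formal neighbourhoods of a leaf for
an arbitrary transverse model, using infinite-dimensional symmetry groups.
In the proof below, the two sums above replace the correspondence with
connections, the lifting of isomorphisms and the theorem on reduction of
structure group. Beyond calculus and partitions of unity, we use only
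tubular neighbourhoods and the classification of covering spaces.

Several ingredients are borrowed. The description of the module by a
defining function, as in \eqref{Fp}, is due to Scott \cite{Sc}.
Lemma~\ref{rigid} is a form of \cite[Theorem~6.6]{Fr}, and the invariant of
Section~\ref{sec:hol} is that of \cite[Section~7]{Fr}; we supply proofs.
Our defining systems are generators for the sheaves of invariant functions
of \cite{BPW23}. The formula for $u_i$ is modelled on the Cartan--Bochner
linearization of a compact group action at a fixed point \cite{Bo}, with
Haar measure replaced by a partition of unity, as in the usual proof that
fine sheaves have no \v{C}ech cohomology in positive degree. The
contribution here is the observation that this one average yields both
halves of the classification. We do not treat the results of \cite{Fr} on
groupoids and C*-algebras, or the topological and isotopy refinements in
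\cite{BPW25}.

\vspace{\baselineskip}\noindent\textbf{Structure of article.}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:local}
describes the foliations by defining functions, and Section~\ref{sec:hol}
constructs the invariant. The averaging argument occupies
Section~\ref{sec:normal}. Completeness and range are read off from it in
Sections~\ref{sec:complete} and~\ref{sec:range}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations}

Manifolds are smooth, Hausdorff and paracompact. A \textbf{foliation} of
$M$ is a locally finitely generated $C^\infty(M)$-submodule $\F$ of the
compactly supported vector fields $\X_c(M)$ which is closed under brackets.
Its restriction $\F_U=C_c^\infty(U)\F$ to an open set $U$ consists of the
elements supported in $U$. By a partition of unity, a submodule of
$\X_c(M)$ is determined by its restrictions to the members of an open
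cover.

For a submersion $p:U\to\R$, put
\begin{equation}\label{Fp}
\F(p)=\{X\in\X_c(U): Xp\in p^kC^\infty(U)\}.
\end{equation}
In any coordinates $(x,y)$ with $y=p$, this module is generated by the
fields \eqref{gens}. It is therefore the pullback by $p$ of the foliation
of $\R$ generated by $y^k\frac{d}{dy}$, and the following definition agrees
with \cite[Definition~5.1]{Fr}.

\begin{defn}
Let $\F$ be a foliation of a connected manifold $M$. A submersion
$p:U\to\R$ on an open subset of $M$ is \textbf{adapted} to $\F$ if
$\F_U=\F(p)$. We say that $\F$ has \textbf{transverse order $k$} if the
domains of the adapted submersions cover $M$ and there is exactly one
singular (that is, non-open) leaf $L$.
\end{defn}

The generators \eqref{gens} show that the zero sets of the adapted
submersions fit together into a closed embedded hypersurface, whose
components are the singular leaves. So the last condition says that this
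hypersurface is nonempty and connected, and it is then $L$. Moreover,
$\F_{M\setminus L}=\X_c(M\setminus L)$.

\subsection{Groups of jets on the line}

We regard $J$ as the group of real polynomials
$a_1y+\dots+a_{k-1}y^{k-1}$ with $a_1\neq0$. The product $\alpha\circ\beta$
is obtained by composing and discarding terms of degree $\geq k$, and
$\alpha^{-1}$ denotes the inverse for this product. The expression
$\alpha\circ\beta$ makes sense for any polynomials without constant term,
and \emph{it is linear in $\alpha$}. If $\alpha$ has linear coefficient
$1$, solving $\alpha\circ\beta=y$ degree by degree expresses the
coefficients of $\alpha^{-1}$ as polynomials in those of $\alpha$.

\subsection{Monodromy}

Let $L$ be a connected manifold. A \textbf{$J$-covering} of $L$ is a left
principal bundle for $J$ with the discrete topology. A \textbf{cocycle} on
an open cover $(V_i)$ of $L$ is a family of locally constant maps
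$g_{ij}:V_i\cap V_j\to J$ with $g_{ij}\circ g_{jl}=g_{il}$. Continuous
sections $s_i$ of a $J$-covering over the $V_i$ determine a cocycle by
$s_i=g_{ij}s_j$. If sections $s_i'$ of a second $J$-covering have the same
cocycle, then $\alpha s_i\mapsto\alpha s_i'$ is an isomorphism of the two
coverings.

Fix a point $s$ of a $J$-covering, lying over $x_0\in L$. The lift starting
at $s$ of a loop $c$ based at $x_0$ ends at $\gamma(c)s$ for a unique
$\gamma(c)\in J$. The class of the homomorphism $\gamma$ in $[\pi_1(L),J]$
is independent of $x_0$ and $s$, and is called the \textbf{monodromy}. We
use the following standard fact, which holds for any discrete group.

\begin{thm}[{\cite[\S13]{St}}]\label{mono}
Monodromy is a bijection from the set of $J$-coverings of $L$, up to
isomorphism over the identity of $L$, to $[\pi_1(L),J]$.
\end{thm}

\section{Local results on transverse order \texorpdfstring{$k$}{k} foliations}
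\label{sec:local}

Let $L$ be a connected embedded hypersurface, closed as a subset of a
connected manifold $M$. A \textbf{defining function} over an open set
$V\subseteq L$ is a submersion $p:U\to\R$, with $U$ open in $M$, such that
$p^{-1}(0)=U\cap L=V$. A function which vanishes on $V$ and has nonzero
differential there becomes a defining function once its domain is shrunk
around $V$. We shrink domains in this way without comment.

Write $f\equiv g$ if $f$ and $g$ have the same $(k-1)$-jet at every point
of $L$ in their common domain. By Taylor's theorem, this means that $f-g$
is locally divisible by the $k$th power of a defining function. Hence
\[
\F(p)=\{X\in\X_c(U):Xp\equiv0\}
\]
for a defining function $p$, and congruences may be differentiated along
vector fields tangent to $L$. If $\alpha,\beta$ are polynomials without
constant term, whose coefficients may be smooth functions, and $f$ vanishes
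on $L$, then
\begin{equation}\label{rules}
f\equiv g\ \Longrightarrow\ \alpha(f)\equiv\alpha(g),
\qquad\qquad
\alpha(\beta(f))\equiv(\alpha\circ\beta)(f).
\end{equation}
Indeed, the two differences are multiples of $f-g$ and of $f^k$,
respectively.

\begin{lemma}\label{rigid}
Two defining functions $p,q:U\to\R$ satisfy $\F(p)=\F(q)$ if and only if,
near each point of $U\cap L$, one has $q\equiv\alpha(p)$ for some constant
$\alpha\in J$.
\end{lemma}

\begin{proof}
Suppose $\F(p)=\F(q)$. On a coordinate box $(x,y)$ with $y=p$, Taylor's
theorem gives $q\equiv a_1(x)y+\dots+a_{k-1}(x)y^{k-1}$ with $a_1$ nowhere
zero. Every compactly supported multiple of $\partial/\partial x_s$ lies in
$\F(p)=\F(q)$, so $\partial q/\partial x_s\equiv0$ for each $s$. Thus the
coefficients $a_r$ are constant.

Conversely, any $X\in\F(p)$ is tangent to $L$, so wherever
$q\equiv\alpha(p)$ we have $Xq\equiv\alpha'(p)\,Xp\equiv0$. This gives
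$\F(p)\subseteq\F(q)$. The opposite inclusion follows in the same way from
$p\equiv\alpha^{-1}(q)$.
\end{proof}

\begin{defn}
Let $(g_{ij})$ be a cocycle on an open cover $(V_i)$ of $L$. A
\textbf{defining system} with this cocycle is a family of defining
functions $p_i:U_i\to\R$ over the $V_i$ such that $p_i\equiv g_{ij}(p_j)$
near each point of $V_i\cap V_j$.
\end{defn}

\begin{propn}\label{system}
Given a defining system $(p_i)$, there is exactly one transverse order $k$
foliation of $M$ with singular leaf $L$ to which every $p_i$ is adapted,
namely
\[
\F=\{X\in\X_c(M):Xp_i\equiv0\text{ for all }i\}.
\]
\end{propn}

\begin{proof}
The set $\F$ is a module. Its elements are tangent to $L$, so
$[X,Y]p_i=X(Yp_i)-Y(Xp_i)\equiv0$ for $X,Y\in\F$. By Lemma~\ref{rigid}, the
conditions imposed by $p_i$ and $p_j$ agree on $U_i\cap U_j$. Therefore
\[
\F_{U_i}=\F(p_i),\qquad\qquad \F_{M\setminus L}=\X_c(M\setminus L).
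\]
In particular, $\F$ is locally finitely generated. The $p_i$ are adapted to
it, as is any nowhere zero submersion on an open subset of $M\setminus L$,
so $\F$ has transverse order $k$ and singular leaf $L$. Any foliation as in
the statement has the displayed restrictions, and so equals $\F$.
\end{proof}

\section{The holonomy invariant}\label{sec:hol}

Let $(M,\F)$ have transverse order $k$ and singular leaf $L$. Let $P(\F)$
be the set of $(k-1)$-jets $j_xp$ of adapted submersions $p$ at points
$x\in L$. By Lemma~\ref{rigid}, the rule $\alpha\cdot j_xp=j_x(\alpha(p))$
defines an action of $J$ on $P(\F)$ which is transitive on each fiber of
$P(\F)\to L$. The action is free, because $p$ restricts to a coordinate on
a short transversal through $x$. Each adapted $p$ gives a local section
$jp:x\mapsto j_xp$, and by the same lemma any two such sections differ by a
locally constant map to $J$. Declaring these sections continuous thus makes
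$P(\F)$ a $J$-covering. It is the bundle $P^{k-1}(\F)$ of \cite{Fr}.

Notice that adapted submersions $p_i$ whose domains cover $L$ form a
defining system, and that its cocycle is the cocycle of the sections
$jp_i$.

\begin{defn}
The \textbf{holonomy invariant} $h(\F)\in[\pi_1(L),J]$ is the monodromy of
$P(\F)$.
\end{defn}

\begin{propn}\label{natural}
Let $\F$ and $\F'$ be transverse order $k$ foliations. A
foliation-preserving diffeomorphism $\theta$ between neighbourhoods of
their singular leaves restricts to a diffeomorphism $L\to L'$ carrying
$h(\F)$ to $h(\F')$.
\end{propn}

\begin{proof}
A submersion $p$ on an open subset of the domain of $\theta$ is adapted to
$\F$ exactly when $p\circ\theta^{-1}$ is adapted to $\F'$. So
$\theta(L)=L'$, and $j_xp\mapsto j_{\theta(x)}(p\circ\theta^{-1})$ is an
isomorphism $P(\F)\to P(\F')$ covering $\theta|_L$.
\end{proof}

\section{A normal form on a line bundle}\label{sec:normal}

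We identify the base of a line bundle with its zero section, and functions
on the base with their pullbacks to the total space.

\begin{thm}\label{normal}
Let $(g_{ij})$ be a cocycle on an open cover $(V_i)$ of a connected
manifold $L$.
\begin{enumerate}
\item There are a line bundle $E\to L$ and a defining system $(q_i)$ for
$L\subseteq E$ with cocycle $(g_{ij})$.
\item These can be chosen so that the following holds. For every manifold
$M$ containing $L$ as a closed hypersurface, and every defining system
$(p_i)$ on $M$ with cocycle $(g_{ij})$, there is a diffeomorphism $\Phi$
from a neighbourhood of $L$ in $M$ onto a neighbourhood of $L$ in $E$ which
is the identity on $L$ and satisfies $q_i\circ\Phi\equiv p_i$ for all $i$.
It carries the foliation defined by $(p_i)$ to the one defined by $(q_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $a_{ij}$ be the linear coefficient of $g_{ij}$. Since
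$a_{ij}a_{jl}=a_{il}$, there is a line bundle $E\to L$ with linear fiber
coordinates $t_i$ over $V_i$ satisfying $t_i=a_{ij}t_j$. Choose a smooth
partition of unity $(\rho_i)$ on $L$ whose supports are locally finite,
with $\supp\rho_i\subseteq V_i$. On $V_i$, put
\[
u_i=\sum_l\rho_l\,a_{il}\,g_{li},
\]
each term being extended by zero. This is a polynomial in $y$ whose
coefficients are smooth functions on $V_i$. Its linear coefficient is
$\sum_l\rho_l=1$. So $u_i$ takes values in $J$, and its pointwise inverse
$u_i^{-1}$ also has smooth coefficients. By linearity of composition in the
outer factor, on $V_i\cap V_j$ we have
\begin{equation}\label{key}
u_i\circ g_{ij}
=\sum_l\rho_l\,a_{il}\,g_{lj}
=a_{ij}\sum_l\rho_l\,a_{jl}\,g_{lj}
=a_{ij}\,u_j .
\end{equation}
Define $q_i=u_i^{-1}(t_i)$. Since $q_i=t_i+O(t_i^2)$, this is a defining
function over $V_i$. By \eqref{rules} and \eqref{key},
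\[
u_i\bigl(g_{ij}(q_j)\bigr)\equiv a_{ij}\,u_j(q_j)\equiv a_{ij}\,t_j=t_i .
\]
Applying $u_i^{-1}$ gives $g_{ij}(q_j)\equiv q_i$, as required.

(2) Passing to a tubular neighbourhood, assume that $M$ is the total space
of a line bundle $\pi:M\to L$. Let $e_j$ be the section of $E$ over $V_j$
with $t_j(e_j)=1$, so that $t_i(e_j)=a_{ij}$. Define
\[
\Phi(m)=\sum_j\rho_j(x)\,p_j(m)\,e_j(x)\ \in E_x,\qquad x=\pi(m).
\]
If $U_j$ is the domain of $p_j$, the sets
$\pi^{-1}(\supp\rho_j)\setminus U_j$ are closed, miss $L$, and form a
locally finite family. The complement $N$ of their union is thus an open
neighbourhood of $L$, and $\Phi$ is defined and smooth on $N$. It commutes
with the projections to $L$ and fixes $L$ pointwise. Near any point of
$V_i$,
\begin{equation}\label{phi}
t_i\circ\Phi=\sum_j\rho_j\,a_{ij}\,p_j
\equiv\sum_j\rho_j\,a_{ij}\,g_{ji}(p_i)=u_i(p_i).
\end{equation}
Applying $u_i^{-1}$ gives $q_i\circ\Phi\equiv p_i$.

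As $k\geq2$, \eqref{phi} also gives $d(t_i\circ\Phi)=dp_i$ along $V_i$. So
the open set $N_0\subseteq N$ on which the fiberwise derivative of $\Phi$
is nonzero contains $L$. Let $W$ be the set of $m\in M$ such that the
closed segment from $\pi(m)$ to $m$ lies in $N_0$. Then $W$ is an open
neighbourhood of $L$, and it meets each fiber in an interval on which
$\Phi$ is strictly monotone. Hence $\Phi|_W$ is an injective local
diffeomorphism, and so a diffeomorphism onto an open set.

Finally, by Lemma~\ref{rigid}, the functions $q_i\circ\Phi$ are adapted
near $V_i$ to the foliation defined by $(p_i)$. They are also adapted to
the pullback of the foliation defined by $(q_i)$. These two foliations of
$W$ coincide, by the uniqueness in Proposition~\ref{system}.
\end{proof}

\begin{ex}
Take $k=3$ and $g_{ij}=y+b_{ij}y^2$, where $(b_{ij})$ is a locally constant
real \v{C}ech cocycle. Then $E=L\times\R$ and $q_i=t-f_it^2$, where
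$f_i=\sum_l\rho_lb_{li}$. The forms $df_i$ patch to a closed $1$-form
$\omega$ on $L$. The model foliation is generated by
$t^3\frac{\partial}{\partial t}$ and the fields
$X+\omega(X)t^2\frac{\partial}{\partial t}$, for $X$ a vector field on $L$.
In this case, the construction is the familiar passage from a \v{C}ech
class to a de Rham representative.
\end{ex}

\section{Completeness of the holonomy invariant}\label{sec:complete}

\begin{thm}\label{complete}
Let $(M,\F)$ and $(M',\F')$ be transverse order $k$ foliations with
singular leaves $L$ and $L'$. Any diffeomorphism $\theta_0:L\to L'$
carrying $h(\F)$ to $h(\F')$ extends to a diffeomorphism $\theta:U\to U'$
between open neighbourhoods of $L$ and $L'$ such that
$\theta_*(\F_U)=\F'_{U'}$.
\end{thm}

\begin{proof}
Identify $L'$ with $L$ using $\theta_0$. Theorem~\ref{mono} gives an
isomorphism of $J$-coverings $\psi:P(\F)\to P(\F')$ over the identity. For
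each $z\in L$, choose submersions $p_z$ and $p_z'$, adapted to $\F$ and
$\F'$ respectively, with $\psi(j_zp_z)=j_zp_z'$. Continuous sections of a
covering which agree at a point agree nearby. After shrinking, we may
therefore assume that the domains of $p_z$ and $p_z'$ meet $L$ in the same
neighbourhood $V_z$ of $z$, and that $\psi\circ jp_z=jp_z'$ there.

Since $\psi$ is equivariant, the defining systems $(p_z)$ and $(p_z')$ have
the same cocycle. Theorem~\ref{normal}(2) provides foliation-preserving
diffeomorphisms $\Phi$ and $\Phi'$, both the identity on $L$, onto
neighbourhoods of $L$ in the same model $E$. Restrict them so that their
images are equal, and take $\theta=(\Phi')^{-1}\circ\Phi$.
\end{proof}

\section{Range of the holonomy invariant}\label{sec:range}

\begin{thm}\label{range}
For every connected manifold $L$ and homomorphism
$\gamma:\pi_1(L,x_0)\to J$, some line bundle over $L$ carries a transverse
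order $k$ foliation $\F$, with the zero section as singular leaf, such that
$h(\F)=[\gamma]$.
\end{thm}

\begin{proof}
By Theorem~\ref{mono}, there is a $J$-covering $P$ with monodromy
$[\gamma]$. Let $(g_{ij})$ be the cocycle of a family of local sections of
$P$ whose domains cover $L$. Theorem~\ref{normal}(1) gives a line bundle
$E$ and a defining system $(q_i)$ with this cocycle, and
Proposition~\ref{system} gives a transverse order $k$ foliation $\F$ of $E$
with singular leaf $L$ to which the $q_i$ are adapted. The sections $jq_i$
of $P(\F)$ have cocycle $(g_{ij})$. Hence $P(\F)\cong P$ and
$h(\F)=[\gamma]$.
\end{proof}

\end{document}
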